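\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathbb R}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Finsler partitions defined by maps]{On Finsler partitions defined by smooth and analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the fibers of an analytic map on a connected analytic Finsler manifold form a Finsler foliation on some open set. We prove that the components of the regular fibers extend uniquely to a transnormal partition of the whole manifold into closed analytic submanifolds, all of them equifocal. The metric need not be complete, the fibers need not be connected, and nothing is assumed about the singular fibers. The extension also exists for smooth data, provided the regular fibers are dense and transnormal. The partition is always spanned by Lipschitz vector fields, and a compact analytic example shows that it need not be spanned by differentiable ones. This strengthens a theorem of Alexandrino, Alves and Javaloyes.
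\end{abstract}

\maketitle

\section{Introduction}

A family of parallel submanifolds usually degenerates somewhere: concentric circles shrink to a point, and coaxial cylinders shrink to their axis. One hopes that the limit sets are again submanifolds and that, together with the original family, they fill the ambient space with mutually parallel leaves.

For a singular Riemannian foliation this picture is part of the definition, and the regular leaves are known to be equifocal \cite{AT}. When the family is only given by the regular level sets of a map, the picture has to be proved. Wang \cite{Wang} did so for transnormal functions, and Finsler versions of his result appear in \cite{AAD,CH}. In higher codimension, Alexandrino \cite{Al} treated analytic transnormal maps with integrable normal distribution. Mendes and Radeschi \cite{MR} treated the polynomial maps on spheres that come from Laplacian algebras; see \cite{LMR} for compact homogeneous spaces. Lytchak and Wilking \cite{LW} proved that if all regular fibers of a submetry of a Riemannian manifold are smooth, then it is transnormal and all its fibers are smooth.

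Our starting point is the theorem of Alexandrino, Alves and Javaloyes \cite[Theorem 1.1]{AAJ}, which belongs to their theory of singular Finsler foliations \cite{AAJ0}. They consider an analytic map with connected fibers on a connected complete analytic Finsler manifold, which is a Finsler submersion on some open set. They show that a fiber with one regular point is regular, and that the regular fibers form a Finsler foliation and are equifocal. If the fibers are \emph{assumed} to form a smooth singular foliation, they show that this foliation is Finsler. They then ask when the singular fibers are submanifolds, and when fibers that are equidistant submanifolds form a smooth singular foliation.

Here we construct the singular leaves instead of assuming that they exist, and we do so without analyticity, completeness or connected fibers. We need a few definitions to state the results.

Let $(M^n,F)$ be a smooth Finsler manifold, not necessarily reversible. A \emph{Finsler partition} \cite{AAD}, or transnormal system \cite{Bolton}, is a partition of $M$ into connected injectively immersed smooth submanifolds, the \emph{leaves}, such that a geodesic orthogonal to a leaf at one instant is orthogonal to the leaves at all instants. It is a \emph{singular Finsler foliation} if the tangent spaces of the leaves are spanned by smooth vector fields everywhere tangent to the leaves.

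Let $u$ be a smooth function without critical points on an open set, locally constant along the leaves. Its gradient $\xi$ is normal to each leaf $L$ and defines the \emph{endpoint maps} $\eta^r_\xi(x)=\gamma_{\xi_x}(r)$, $r\in\RR$, where $\gamma_v$ is the geodesic with initial velocity $v$. Each of them is defined on an open subset of $L$. We call $L$ \emph{equifocal} if all these maps have locally constant rank. For a fiber of a Finsler submersion the fields $\xi$ are the local basic normal fields, so this is the notion used in \cite{AAJ}.

Given a smooth map $\pi:M\to B$, let $k$ be the maximal rank of $d\pi$, which may be less than $\dim B$. Let $M_0$ be the open set where the rank is $k$. We call the connected components of the fibers of $\pi|_{M_0}$ the \emph{regular leaves}. Our hypothesis is the following.
\begin{itemize}
\item[(T)] \emph{$M_0$ is dense, and a geodesic of $M$ that is orthogonal to a regular leaf at one instant is orthogonal to the regular leaves whenever it is in $M_0$.}
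\end{itemize}

\begin{theorem}\label{main}
Let $(M,F)$ be a smooth Finsler manifold and $\pi:M\to B$ a smooth map satisfying {\rm (T)}. Then:
\begin{itemize}
\item[(a)] There is a unique Finsler partition $\F$ of $M$ that has the regular leaves among its leaves. Both $\pi$ and the rank of $d\pi$ are constant on each leaf.
\item[(b)] Every leaf of $\F$, regular or not, is equifocal. More precisely, on each component of its domain an endpoint map is a submersion into a leaf.
\item[(c)] Every vector tangent to a leaf extends to a compactly supported Lipschitz vector field everywhere tangent to the leaves.
\item[(d)] Suppose that $M$ is connected and forward and backward complete. Then each leaf $L$ is closed and embedded, and $d(L,\cdot)$ and $d(\cdot,L)$ are constant on every leaf. Each regular leaf is a fiber bundle over each leaf, the projection being an endpoint map.
\end{itemize}
\end{theorem}

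The condition on geodesics in (T) is clearly necessary for (a). For analytic data, all of (T) follows from a hypothesis on an arbitrarily small open set.

\begin{theorem}\label{analytic}
Let $(M,F)$ be a connected analytic Finsler manifold, complete or not, and $\pi:M\to B$ an analytic map. Suppose that on some nonempty open set $\pi$ has constant rank and its fibers define a Finsler foliation. Then {\rm (T)} holds, so Theorem \ref{main} applies. Moreover, all leaves of $\F$ are closed embedded analytic submanifolds.
\end{theorem}

Thus every fiber is a union of leaves, and it can fail to be a submanifold only because $\pi$ takes the same value on different leaves. This gives an answer to the first question of \cite{AAJ}.

\begin{corollary}\label{fibers}
Assume {\rm (T)}. In each of the following cases the connected components of the fibers of $\pi$ are the leaves of $\F$, and hence are submanifolds forming a Finsler partition:
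\begin{itemize}
\item[(i)] these components are the leaves of a smooth singular foliation;
\item[(ii)] the data are analytic and $k=1$;
\item[(iii)] $M$ is connected and complete, the fibers are connected, and the map $\pi:M\to\pi(M)$ is open.
\end{itemize}
Conversely, if $M$ is connected and complete, $\pi$ is proper and its nonempty fibers are leaves, then $\pi:M\to\pi(M)$ is open.
\end{corollary}

Theorems \ref{main} and \ref{analytic}, with case (i), contain \cite[Theorem 1.1]{AAJ}. The strongest statement one could hope for is that the hypotheses of that theorem always force the fibers, or at least $\F$, to be a singular Finsler foliation. This is false, and the regularity in Theorem \ref{main}(c) cannot be raised to $C^1$.

\begin{theorem}\label{examples}
\leavevmode
\begin{itemize}
\item[(a)] There is a polynomial map of the Euclidean plane with connected fibers that satisfies the hypotheses of Theorem \ref{analytic} and has a fiber that is not a topological manifold.
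\item[(b)] On $S^1\times S^2$ there are a reversible analytic Finsler metric and an analytic function, satisfying the hypotheses of Theorem \ref{analytic}, whose fibers are tori and two circles and form an equidistant Finsler partition. Every differentiable vector field tangent to the fibers vanishes on the two circles.
\end{itemize}
\end{theorem}

\begin{remark}
For smooth data, (T) cannot be replaced by asking that the regular leaves be dense and form a Finsler foliation of $M_0$. Let $\phi(z)=e^{-1/z}$ for $z>0$ and $\phi(z)=0$ otherwise, and consider $\pi(x,y,z)=(z,\phi(z)x+\phi(-z)y)$ on Euclidean $\RR^3$. The regular leaves are lines, parallel to the $y$-axis for $z>0$ and to the $x$-axis for $z<0$. A geodesic with direction $(1,0,1)$ shows that no Finsler partition contains them.
\end{remark}

\begin{remark}
The metric in Theorem \ref{examples}(b) is not Riemannian. We do not decide whether $\F$ is spanned by smooth vector fields when $F$ is Riemannian. That is a case of the well-known question whether transnormal systems are singular Riemannian foliations; see the open questions in \cite{LW}.
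\end{remark}

The use of focal points to control the rank of an endpoint map comes from \cite{Al,AAJ}. There, analyticity guarantees that the singular points on a horizontal geodesic are isolated. We replace this by a perturbation of the leaf. Singular fibers were obtained as limits of regular ones in \cite{MR}, and smoothness was propagated along horizontal geodesics in \cite{LW}. The proof of (c) uses an analogue of Molino's homothetic transformation lemma \cite{Molino}.

Section \ref{prelim} sets up the Hamiltonian language used throughout. In \S\ref{endpoint} we study the endpoint maps of the regular leaves. Theorem \ref{main} is proved in \S\ref{proofmain}, Theorem \ref{analytic} and Corollary \ref{fibers} in \S\ref{proofanalytic}, and Theorem \ref{examples} in \S\ref{proofexamples}. The proofs of two general lemmas are postponed to \S\ref{appendix}.

\section{Preliminaries}\label{prelim}

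We collect here the notation and the standard facts that we need. A general reference is \cite{BCS}.

\subsection{The geodesic flow}
Let $\tau:T^*M\to M$ be the projection, $\omega$ the canonical symplectic form, $F^*$ the dual norm and $H=\frac12(F^*)^2$. Off the zero section, $H$ is smooth (analytic if $F$ is) and has positive definite Hessian along the fibers. The Legendre transform $v\mapsto g_v(v,\cdot)$, where $g$ is the fundamental tensor, turns the geodesic flow into the local flow $\Phi_t$ of the Hamiltonian vector field $X_H$ on $T^*M\setminus0$. It turns the vectors orthogonal to a submanifold $\Sigma$ into the nonzero elements of the conormal bundle $\nu^*\Sigma$. Unlike the normal cones, the fibers of $\nu^*\Sigma$ are linear spaces. We therefore work with covectors and write $\gamma_\xi(t)=\tau(\Phi_t\xi)$.

A shortest curve from or to a submanifold is a geodesic orthogonal to it. Every point has a neighborhood $U$ with the following property: if a closed set $C$ meets $U$ and $z\in U\setminus C$, then $d(C,z)$ and $d(z,C)$ are realized by geodesics, and all these geodesics lie in one compact set. We call such a neighborhood \emph{small}.

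\subsection{Finsler foliations}\label{foliations}
A regular foliation is \emph{Finsler} if it is locally given by Finsler submersions. Take a foliated chart $(x,y)\in P\times Q$, where $P\subset\RR^{n-k}$ and $Q\subset\RR^k$ are balls and $y$ is constant along the leaves. Write covectors as $a\cdot dx+b\cdot dy$, so that the conormal bundle of the foliation is $\{a=0\}$. The dual of a quotient norm is the restriction of the dual norm. Hence the foliation is Finsler if and only if, in all such charts,
\begin{equation}\label{finsler}
H(x,y,0,b)\ \text{ does not depend on }x.
\end{equation}
Since $\dot a=-\partial_xH$, this says that $X_H$ is tangent to the conormal bundle; compare \cite{AD}.

\subsection{Tubes}\label{tubes}
Let $\Sigma$ be an embedded submanifold of positive codimension and $p\in\Sigma$. Put $\exp\zeta=\gamma_\zeta(1)$ and $\exp 0_q=q$. After replacing $\Sigma$ by a neighborhood of $p$ in $\Sigma$, there is $\varepsilon>0$ with the following properties \cite{AJ}. The map $\exp$ is a homeomorphism from $\{\zeta\in\nu^*\Sigma:F^*(\zeta)<\varepsilon\}$ onto an open set $\OO$, and a diffeomorphism off the zero section. The curve $\gamma_\zeta|_{[0,1]}$ is the only shortest curve from $\Sigma$ to $\exp\zeta$, up to parametrization.

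We call $\OO$ a \emph{tube} of $\Sigma$ at $p$. Let $S$ be the set of unit covectors in $\nu^*\Sigma$. For $\zeta\in S$ and $0\le t<\varepsilon$ we set
\[
e(\zeta,t)=\gamma_\zeta(t),\qquad \rho(e(\zeta,t))=t,\qquad \pr(e(\zeta,t))=\tau(\zeta).
\]
The distance $\rho$ and the footpoint projection $\pr$ are continuous on $\OO$ and smooth off $\Sigma$. By the first variation formula,
\begin{equation}\label{gauss}
d\rho_{e(\zeta,t)}=\Phi_t\zeta\qquad(0<t<\varepsilon).
\end{equation}
In general $\exp$ is not differentiable at the zero section of $\nu^*\Sigma$, but the following is enough for us.

\begin{lemma}\label{tube}
The map $\exp^{-1}$ is Lipschitz near $p$. Moreover, let $z_i\in\OO\setminus\Sigma$ converge to $p$ and let $\beta_i\in T^*_{\pr(z_i)}\Sigma$ converge to $\beta$. Then the covectors $\beta_i\circ d\pr_{z_i}$ are bounded, and each of their limit points restricts to $\beta$ on $T_p\Sigma$.
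\end{lemma}
\begin{proof} See \S\ref{prooftube}. \end{proof}

\subsection{Invariant closed sets}\label{bony}
We use the following theorem of Bony \cite[\S2]{Bony}. Let $C$ be a closed subset of a manifold and $X$ a smooth vector field. Suppose that $Xf(c)=0$ whenever $f$ is smooth and $f|_C$ has a local maximum at $c$. Then the local flow of $X$ preserves $C$ in both time directions. The converse is evident. Consequently, \emph{if the flows of $X_1$ and $X_2$ preserve $C$, then so does the flow of $X_1+\lambda X_2$, for every smooth function $\lambda$.}

\section{Endpoint maps of the regular leaves}\label{endpoint}

In this section and the next we assume (T). The case $k=0$ is trivial, so let $k\ge1$. Let $\HH_0\subset T^*M_0$ be the conormal bundle of the regular leaves, and put
\[
\HH=\overline{\HH_0}\subset T^*M,\qquad \HH_q=\HH\cap T_q^*M .
\]
Over $M_0$ the sets $\HH$ and $\HH_0$ agree. By (T), the regular leaves satisfy \eqref{finsler}.

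A continuous function on an open subset of $M$ is called \emph{basic} if it is locally constant along the regular leaves. If $u$ is smooth and basic, then $du$ takes values in $\HH$, because $M_0$ is dense.

Our tool is the continuity of focal instants. This is a standard consequence of the positivity of crossing forms; see \cite{Du}.

\begin{lemma}\label{focal}
Let $\Lambda\subset T^*M\setminus0$ be a Lagrangian submanifold and $\psi_t=\tau\circ\Phi_t|_\Lambda$. Suppose that $\psi_r$ is defined at $\zeta_0$, and let $\mu=\dim\ker(d\psi_r)_{\zeta_0}$. Then there are $\delta>0$, a neighborhood $\Lambda'$ of $\zeta_0$, and continuous functions $t_1,\dots,t_\mu:\Lambda'\to(r-\delta,r+\delta)$ with $t_j(\zeta_0)=r$, such that
\[
\dim\ker(d\psi_t)_\zeta=\#\{j:t_j(\zeta)=t\}\qquad(\zeta\in\Lambda',\ |t-r|<\delta).
\]
In particular, $\psi_t$ is a local diffeomorphism at $\zeta_0$ for $0<|t-r|<\delta$.
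\end{lemma}
\begin{proof} See \S\ref{prooffocal}. \end{proof}

Let $L\subset\pi^{-1}(c)$ be a regular leaf. A \emph{basic field} along $L$ is a section of $\nu^*L$ of the form $\xi_x=\lambda\circ d\pi_x$, with $\lambda\in T_c^*B$ fixed. In foliated charts these are the sections along which $b$ is locally constant. They form a $k$-dimensional space, and exactly one of them passes through each element of $\nu^*L$. By \eqref{finsler} they have constant norm. Since $\omega$ restricts to $\sum db_j\wedge dy_j$ on $\HH_0$, the graphs $\xi(L)$ are the leaves of the null foliation of $\omega|_{\HH_0}$.

\begin{lemma}\label{closed}
The regular leaves are closed in $M$.
\end{lemma}
\begin{proof}
For each $\lambda\in T^*_cB$ the function $F^*(\lambda\circ d\pi_x)$ is constant on $L$, hence on $\overline L$. So the image of $d\pi_x$ is the same for all $x\in\overline L$, and $\overline L\subset M_0$. Finally, $L$ is closed in $M_0$.
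\end{proof}

For the rest of the section, $\xi\neq0$ is a basic field along a regular leaf $L$.

\begin{lemma}\label{transport}
Let $\eta^r_\xi$ be defined on a connected open set $N\subset L$. If $\eta^r_\xi(N)$ meets $M_0$, then $\eta^r_\xi$ is a local diffeomorphism from $N$ into a regular leaf.
\end{lemma}
\begin{proof}
By (T), $\Phi_r$ maps the open subset $\{\zeta\ne0:\gamma_\zeta(r)\in M_0\}$ of $\HH_0$ into $\HH_0$. This map is a local diffeomorphism that preserves $\omega$, so it preserves the null foliation. Take $x\in N$ with $\eta^r_\xi(x)\in M_0$, and let $\xi'(L')$ be the null leaf through $\Phi_r\xi_x$. The set $\{x'\in N:\Phi_r\xi_{x'}\in\xi'(L')\}$ is then open, and it is closed by Lemma \ref{closed}. Hence it is $N$, and the lemma follows.
\end{proof}

\begin{lemma}\label{approx}
Let $N\subset L$ be a nonempty connected open set with compact closure, and let $\eta^r_\xi$ be defined on $\overline N$. There are $r_i\to r$ and basic fields $\xi_i\to\xi$ such that $\eta^{r_i}_{\xi_i}$ is defined on $\overline N$ and is a local diffeomorphism from $N$ into a regular leaf. Consequently:
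\begin{itemize}
\item[(a)] $\HH\setminus0$ is invariant under the geodesic flow;
\item[(b)] if $f$ is basic, then $f\circ\eta^r_\xi$ is locally constant where it is defined.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $x\in N$ and apply Lemma \ref{focal} to $\nu^*L\setminus0$. We find $r_i\to r$ such that $\zeta\mapsto\gamma_\zeta(r_i)$ is a local diffeomorphism from $\nu^*L$ to $M$ at $\xi_x$. As $M_0$ is dense, there are $\zeta_i\to\xi_x$ in $\nu^*L$ with $\gamma_{\zeta_i}(r_i)\in M_0$. Let $\xi_i$ be the basic field through $\zeta_i$. For large $i$ the map $\eta^{r_i}_{\xi_i}$ is defined on $\overline N$, and Lemma \ref{transport} applies to it.

By (T), $\Phi_r\xi_x=\lim\Phi_{r_i}\zeta_i$ lies in $\HH$. So the flow maps $\HH_0\setminus0$ into $\HH$, and (a) follows by continuity. For (b), choose $N$ so that $\eta^r_\xi(\overline N)$ lies in the domain of $f$. For large $i$ the function $f\circ\eta^{r_i}_{\xi_i}$ is constant on $N$, and so is its limit.
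\end{proof}

\begin{proposition}\label{rank}
The map $\eta^r_\xi$ has locally constant rank.
\end{proposition}
\begin{proof}
Take a foliated chart $P\times Q$ such that $P_0=P\times\{0\}$ lies in the domain of $\eta^r_\xi$, and write $\xi=b_0\cdot dy$ on $P_0$. For a symmetric $k\times k$ matrix $A$, put
\[
u_A(x,y)=b_0\cdot y+\tfrac12\,y\cdot Ay,\qquad \psi^A_t(z)=\gamma_{(du_A)_z}(t).
\]
This is defined for $(z,t)$ near $P_0\times\{r\}$. On each set $\{y=\mathrm{const}\}$, the map $\psi^A_t$ is an endpoint map.

We claim that \emph{$\dim\ker d\psi^A_r$ is constant on $P_0$}. Apply Lemma \ref{focal} to the graph of $du_A$ over a point $(x_0,0)$. We regard the $t_j$ as functions on a product of balls $P'\times Q'$ around this point. It suffices to show that $t_j=r$ on $P'\times\{0\}$ for all $j$.

Suppose that $t_j(x_1,0)\ne r$, and fix $t$ strictly between $r$ and $t_j(x_1,0)$. Then $\psi^A_t$ is a local diffeomorphism at $(x_0,0)$. Hence there are points $z_i\to(x_0,0)$ at which $d\psi^A_t$ is invertible and $\psi^A_t(z_i)\in M_0$. Let $y_i$ be the second coordinate of $z_i$. By Lemma \ref{transport}, $\psi^A_t$ maps all of $P'\times\{y_i\}$ into $M_0$. By the same lemma, near each point of this set $\psi^A_t$ has the form $(x,y)\mapsto(\alpha(x,y),\beta(y))$ in foliated charts, with $\partial_x\alpha$ invertible. Its rank is therefore constant on $P'\times\{y_i\}$, and so equal to $n$. On the other hand, for large $i$ the function $t_j-t$ has opposite signs at $(x_0,y_i)$ and $(x_1,y_i)$. It vanishes somewhere on $P'\times\{y_i\}$, and there $d\psi^A_t$ is singular. This contradiction proves the claim.

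It remains to check that, for each $z\in P_0$,
\[
\dim\ker(d\eta^r_\xi)_z=\min_A\,\dim\ker(d\psi^A_r)_z .
\]
In $T_{\xi_z}(T^*M)$ consider the subspaces
\[
I=\{\dot y=0,\ \dot a=0,\ \dot b=0\},\qquad W_A=\{\dot a=0,\ \dot b=A\dot y\},
\]
and the Lagrangian subspace $V=(d\Phi_r)^{-1}(\ker d\tau)$. The two kernels are isomorphic to $I\cap V$ and $W_A\cap V$, and $I\subset W_A\subset I^\omega=\{\dot a=0\}$. The image of $V\cap I^\omega$ in the symplectic space $I^\omega/I$ is Lagrangian. It is thus transverse to $W_A/I$ for generic symmetric $A$, and then $W_A\cap V=I\cap V$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first show that $\HH$ is a union of conormal bundles, which produces the leaves. The other items then follow from the geometry of their tubes.

\subsection{Construction of the leaves}
For each $q\in M$ fix a small neighborhood $U_q$. Let $\DD_q$ be the set of those $\zeta\in T^*_qM\setminus0$ for which $\gamma_\zeta|_{[0,1]}$ is a shortest curve from $q$ to a regular leaf that meets $U_q$.

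\begin{lemma}\label{span}
\leavevmode
\begin{itemize}
\item[(a)] If a regular leaf $L$ meets $U_q$, then $d(\cdot,L)$ is basic on $U_q$.
\item[(b)] $\HH_q$ is contained in the linear span of $\DD_q$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $z\in U_q\cap M_0\setminus L$, and let $\gamma_\zeta$ be a shortest unit speed geodesic from $z$ to $L$. It is orthogonal to $L$, so $\zeta\in\HH_z$ by (T). For small $s>0$, the function $d(\cdot,\gamma_\zeta(s))+d(\gamma_\zeta(s),L)$ is smooth near $z$, with differential $-\zeta$ at $z$. It bounds $d(\cdot,L)$ from above, with equality at $z$. So along a smooth curve in a regular leaf, the locally Lipschitz function $d(\cdot,L)$ has derivative zero wherever it has a derivative.

(b) Each element of $\HH_q$ lies in a $k$-dimensional subspace $E=\lim\HH_{q_i}$, where $q_i\in M_0$ and $q_i\to q$. Let $L$ be a regular leaf that meets $U_q$ and does not contain $q$. Shortest geodesics $[0,1]\to M$ from $q_i$ to $L$ have initial covectors in $\HH_{q_i}$. A subsequence converges to a shortest geodesic from $q$ to $L$, whose initial covector lies in $E\cap\DD_q$.

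Let $E'$ be the span of $E\cap\DD_q$. The map $\zeta\mapsto\pi(\gamma_\zeta(1))$ is smooth on its domain, an open subset of $E'\setminus0$. We have just seen that its image contains $\pi(U_q\cap M_0)\setminus\{\pi(q)\}$, and this set contains a $k$-dimensional submanifold of $B$. Comparing Hausdorff dimensions gives $\dim E'\ge k$. Hence $E=E'$.
\end{proof}

A \emph{plaque} is a connected embedded submanifold $\Sigma$ such that $\nu^*_q\Sigma=\HH_q$ for all $q\in\Sigma$.

\begin{proposition}\label{plaque}
Every $p\in M$ lies in a plaque along which all basic functions are locally constant. If the data are analytic, this plaque is analytic.
\end{proposition}
\begin{proof}
Choose $r_0>0$ such that $B^-=\{z:d(z,p)\le r_0\}$ is compact and all unit speed geodesics starting in $B^-$ are defined on $[0,r_0]$. Choose a regular leaf $L$ meeting $U_p$ with $0<r=d(L,p)\le r_0$. Let $\xi$ be the unit basic field determined by a shortest geodesic from $L$ to $p$, and let $\eta=\eta^r_\xi$. Then $\eta^{-1}(p)$ is a nonempty closed subset of $L\cap B^-$, so it is compact by Lemma \ref{closed}. Let $K$ be one of its components.

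By Proposition \ref{rank} and the rank theorem, $K$ is open in $\eta^{-1}(p)$, and $\eta$ maps a neighborhood of each $x\in K$ submersively onto an embedded submanifold. The germ of this submanifold at $p$ is locally constant in $x\in K$, hence constant. So there are an embedded submanifold $\Sigma_1$ and a connected, relatively compact open set $N\supset K$ in the domain of $\eta$ such that
\[
\eta(\overline N)\subset\Sigma_1,\qquad \eta:N\to\Sigma_1\text{ is a submersion},\qquad p\notin\eta(\partial N).
\]
Let $\Sigma$ be the component of $p$ in the open subset $\eta(N)\setminus\eta(\partial N)$ of $\Sigma_1$. It is analytic if the data are. By Lemma \ref{approx}(b), basic functions are locally constant along $\Sigma$. Now fix $q\in\Sigma$.

Let $\zeta\in\DD_q$, with corresponding regular leaf $L'$. By Lemma \ref{span}(a), $d(\cdot,L')$ is constant on a neighborhood of $q$ in $\Sigma$. So $\gamma_\zeta$ is a shortest curve from this neighborhood to $\gamma_\zeta(1)$, and $\zeta\in\nu^*_q\Sigma$. Lemma \ref{span}(b) now gives $\HH_q\subset\nu^*_q\Sigma$.

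Conversely, let $\zeta\in\nu^*_q\Sigma$ be a unit covector. Fix $t>0$ so small that $z=\gamma_\zeta(t)$ lies in $U_q$ and $\gamma_\zeta|_{[0,t]}$ is the only shortest unit speed curve from $\eta(\overline N)$ to $z$. Let $\eta_i$ be the maps of Lemma \ref{approx}, which converge to $\eta$ uniformly on $\overline N$. Take shortest unit speed geodesics $\gamma_{\zeta_i}$ from $\eta_i(\overline N)$ to $z$, starting at $\eta_i(x_i)$. Every limit of these is a shortest curve from $\eta(\overline N)$ to $z$, so $\zeta_i\to\zeta$. As $q\notin\eta(\partial N)$, we have $x_i\in N$ for large $i$. Since $\eta_i(N)$ is open in a regular leaf, it follows that $\zeta_i\in\HH_0$. Hence $\zeta\in\HH_q$.
\end{proof}

In particular, each $\HH_q$ is a linear subspace, of dimension at least $k$. Let $\VV_q\subset T_qM$ be its annihilator.

\begin{lemma}\label{rho}
In a tube of a plaque $\Sigma$, the function $\rho$ is constant along every $C^1$ curve tangent to $\VV$. In particular $\rho$ is basic, and the intersection of two plaques is open in both.
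\end{lemma}
\begin{proof}
By \eqref{gauss} and Lemma \ref{approx}(a), $d\rho$ takes values in $\HH$ off $\Sigma$. Along the curve, $\rho$ is thus a continuous nonnegative function whose derivative vanishes wherever it is positive. Hence it is constant. The last assertion follows because $\rho^{-1}(0)=\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Call two points equivalent if they are joined by a finite chain of plaques. By Proposition \ref{plaque} and Lemma \ref{rho}, the classes are connected injectively immersed submanifolds with tangent spaces $\VV_q$, in which the plaques are open. They are the leaves of $\F$. Lemma \ref{approx}(a) says that $\F$ is a Finsler partition.

By Proposition \ref{plaque}, basic functions are locally constant along all leaves. For a smooth function $f$ on $B$, both $f\circ\pi$ and $F^*(d(f\circ\pi))$ are basic. Hence $\pi$ and the image of $d\pi$ are constant on each leaf. So $M_0$ is a union of leaves, and these are the regular leaves.

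Let $\F'$ be another Finsler partition containing the regular leaves, and let $\Sigma'$ be a small connected embedded piece of one of its leaves. For $q\in\Sigma'$ we have $\DD_q\subset\nu^*_q\Sigma'$, so $\HH_q\subset\nu_q^*\Sigma'$ by Lemma \ref{span}(b). Since $M_0$ is dense in a tube of $\Sigma'$, the covectors whose geodesics meet $M_0$ are dense in $\nu^*\Sigma'$. These geodesics are orthogonal to regular leaves, so $\nu^*\Sigma'\subset\HH$ by Lemma \ref{approx}(a). Thus $\Sigma'$ is a plaque. The leaves of $\F'$ are therefore open subsets of the leaves of $\F$, and $\F'=\F$ by connectedness.
\end{proof}

\subsection{Equifocality}

\begin{lemma}\label{foot}
If $\OO$ is a sufficiently small tube of a plaque $\Sigma$ at $p$, then $d\pr(\VV_z)=T_{\pr(z)}\Sigma$ for all $z\in\OO\setminus\Sigma$.
\end{lemma}
\begin{proof}
Otherwise there are $z_i\to p$ off $\Sigma$ and covectors $\beta_i\to\beta\ne0$ on $\Sigma$ with $\beta_i\circ d\pr_{z_i}\in\HH_{z_i}$. As $\HH$ is closed, Lemma \ref{tube} gives an element of $\HH_p=\nu^*_p\Sigma$ that restricts to $\beta$ on $T_p\Sigma$. This is absurd.
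\end{proof}

From now on, all tubes of plaques are taken as in Lemma \ref{foot}.

\begin{lemma}\label{psi}
Let $u$ be a smooth basic function without critical points, and let $\psi_t(z)=\gamma_{du_z}(t)$ be defined at $x$.
\begin{itemize}
\item[(a)] $\psi_t$ maps a neighborhood of $x$ in its leaf into any given plaque through $\psi_t(x)$.
\item[(b)] If $\psi_t$ is a local diffeomorphism at $x$, then $d\psi_t(\VV_x)=\VV_{\psi_t(x)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Along a regular leaf, $du$ is locally a basic field. Let $\rho$ be the distance function in a tube of the given plaque at $\psi_t(x)$. By Lemmas \ref{rho} and \ref{approx}(b), $\rho\circ\psi_t$ is basic. It is then locally constant along all leaves, which gives (a).

In (b), the open set $M_0\cap\psi_t^{-1}(M_0)$ is dense near $x$, and its image is dense near $\psi_t(x)$. By Lemma \ref{transport}, the cotangent lift of $\psi_t$ matches the restrictions of $\HH_0$ to these two sets. Taking closures, it preserves $\HH$.
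\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
An endpoint map of a leaf $L$ is the restriction to $L$ of a map $\psi_r$ as in Lemma \ref{psi}. Let $x\in L$, and take a tube of a plaque $\Sigma$ at $\psi_r(x)$. For $x'\in L$ near $x$ we have $\psi_r(x')\in\Sigma$. Also $\Phi_r(du_{x'})$ lies in $\HH$, so it is conormal to $\Sigma$. Hence, for small $t>0$,
\[
\psi_r=\pr\circ\psi_{r+t}\quad\text{on a neighborhood of $x$ in $L$}.
\]
By Lemma \ref{focal}, $\psi_{r+t}$ is a local diffeomorphism of $M$ at $x$. Lemmas \ref{psi}(b) and \ref{foot} now give $d\psi_r(T_xL)=T_{\psi_r(x)}\Sigma$.
\end{proof}

\subsection{Lipschitz vector fields}\label{lipschitz}
We argue by induction on $k$, passing from $M$ to a cylinder around a plaque.

\begin{lemma}\label{cylinder}
Let $\OO$ be a tube of a plaque $\Sigma$, and identify $\OO\setminus\Sigma$ with $S\times(0,\varepsilon)$ by means of $e$. Then $\VV$ is tangent to the first factor and invariant under translations of the second. Moreover, there is $c\in(0,\varepsilon)$ such that, on the cylinder $C=S\times\{c\}$ with the induced Finsler metric, $\pi|_C$ has maximal rank $k-1$ and satisfies {\rm (T)}. The leaves that Theorem \ref{main}{\rm (a)} associates with $\pi|_C$ have tangent spaces $\VV_z$, $z\in C$.
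\end{lemma}
\begin{proof}
We know that $d\rho$ takes values in $\HH$. By \eqref{gauss}, the translations are the maps $\psi_t$ of the basic function $\rho$, so the first assertion follows from Lemma \ref{psi}(b). Thus there is a closed set $\KK\subset T^*S$ with
\[
\HH_{(\zeta,t)}=\KK_\zeta\oplus\RR\,d\rho .
\]
Let $S_t=\{\zeta:(\zeta,t)\in M_0\}$. Over the open set $\bigcup_tS_t$, the set $\KK$ is a smooth vector bundle of rank $k-1$, and $\KK$ is the closure of this bundle. For each nonempty open subset of $S$, the set of $t$ for which $S_t$ meets it is open and dense. By Baire's theorem some $S_c$ is dense in $S$, and then $\KK$ is the closure of $\KK|_{S_c}$.

Identify $C$ with $S$. On the dense open set $S_c$, the map $\pi|_C$ has rank $k-1$ and the conormal bundle of its fibers is $\KK|_{S_c}$. So $k-1$ is its maximal rank, and $\KK$ plays for $\pi|_C$ the role that $\HH$ plays for $\pi$. It only remains to prove that $\KK\setminus0$ is invariant under the geodesic flow of $C$.

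On $T^*(\OO\setminus\Sigma)\setminus0$, let $Z$ be the vector field with flow $\xi\mapsto\xi+s\,d\rho$, and let $h=X_H(\rho\circ\tau)$. The function $Zh$ is the fiber Hessian of $H$ evaluated at $(d\rho,d\rho)$, so it is positive. The Legendre image of $TC\setminus0$ is $\widehat C=\{\rho\circ\tau=c,\ h=0\}$, and the vector field
\[
Y=X_H-\frac{X_Hh}{Zh}\,Z
\]
is tangent to $\widehat C$. By the Lagrange multiplier rule, its integral curves in $\widehat C$ correspond to the geodesics of $C$. Restriction of covectors to $TC$ is a bijection $\widehat C\to T^*C\setminus0$. It takes the flow of $Y$ to the geodesic flow of $C$, and $\widehat C\cap\HH$ onto $\KK\setminus0$.

Now $\HH\setminus0$ is preserved by the flow of $X_H$. It is also preserved by the flow of $Z$, because $\HH_z$ is a linear space containing $d\rho_z$. By \S\ref{bony}, it is preserved by the flow of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
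For $k=0$ we have $\VV=TM$ and there is nothing to prove. Let $k\ge1$ and $v\in\VV_p$. Take a tube of a plaque $\Sigma$ at $p$, and a smooth vector field $X_0$ on $\Sigma$ with $X_0(p)=v$. Identify the cylinder $C$ of Lemma \ref{cylinder} with $S$, so that $\pr|_C$ becomes $\tau$.

By the induction hypothesis and Lemma \ref{foot}, near each point of $C$ there are Lipschitz sections of $\VV|_C$ whose images under $d\tau$ form a basis of $T\Sigma$. A linear combination of them with Lipschitz coefficients is a local lift of $X_0$. With a partition of unity we obtain a locally Lipschitz section $W$ of $\VV|_C$ such that $d\tau(W)=X_0\circ\tau$. Define a vector field on $\OO$ by
\[
X(e(\zeta,t))=\partial_\zeta e(\zeta,t)\,W(\zeta),\qquad \zeta\in S,\quad 0\le t<\varepsilon .
\]
It equals $X_0$ on $\Sigma$, and it is tangent to the leaves by Lemma \ref{cylinder}.

In a chart around $p$ we have $e(\zeta,t)=\tau(\zeta)+t\,e_1(\zeta,t)$, with $e_1$ smooth up to $t=0$. Hence
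\[
X(\exp(t\zeta))=X_0(\tau(\zeta))+t\,w(\zeta,t),
\]
where $w=\partial_\zeta e_1\,W$ is bounded and Lipschitz for $\tau(\zeta)$ near $p$ and $t$ small. As functions of $t\zeta\in\nu^*\Sigma\setminus0$, the variables $t$ and $\zeta$ have derivatives $O(1)$ and $O(1/t)$. So the continuous map $X\circ\exp$ has uniformly bounded local Lipschitz constants off the zero section near $0_p$, and is therefore Lipschitz near $0_p$. By Lemma \ref{tube}, $X$ is Lipschitz near $p$. We finish by multiplying it by a cutoff function.
\end{proof}

\subsection{The complete case}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $L$ be a regular leaf and $L'$ another leaf. A shortest geodesic from $L$ to a point of $L'$ determines a unit basic field $\xi$ and an endpoint map $\eta=\eta^r_\xi$, defined on all of $L$. By (b), $\eta$ is a submersion into $L'$. Since $L$ is closed and $d(x,\eta(x))\le r$, the map $\eta:L\to M$ is proper. Its image is thus open and closed in $L'$, and equals $L'$.

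For a compact set $K\subset M$, the set $K\cap L'=\eta(\eta^{-1}(K))$ is compact in the manifold topology of $L'$. So $L'$ is closed and embedded. The map $\eta:L\to L'$ is a fiber bundle by Ehresmann's theorem. Finally, since $\F$ is a Finsler partition, the proof of Lemma \ref{span}(a) shows that $d(\cdot,L')$ is basic on $M$ for every leaf $L'$. The same holds for $d(L',\cdot)$, by passing to the reverse metric. Both functions are therefore constant on the leaves.
\end{proof}

\section{Proof of Theorem \ref{analytic} and Corollary \ref{fibers}}\label{proofanalytic}

We may again assume that $k\geq1$.

\subsection{Transnormality of the regular leaves}
Under the hypotheses of Theorem \ref{analytic}, the set $M_0$ is dense, because its complement is a proper analytic subset of a connected manifold. In particular, the open set in the hypothesis lies in $M_0$. Let $\Omega\ne\emptyset$ be the largest open subset of $M_0$ on which the regular leaves define a Finsler foliation. Some care is needed to prove that $\Omega=M_0$, since $M_0$ may be disconnected.

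Let $U$ be an analytic coordinate ball that $\pi$ maps into a chart of $B$. Let $f_\alpha(\xi)$ denote the coefficients of the forms $\xi\wedge d\pi_{i_1}\wedge\dots\wedge d\pi_{i_k}$. These are analytic functions on $T^*U$, linear on the fibers. Their common zero set is the part over $U$ of
\[
\mathcal Z=\HH_0\cup\tau^{-1}(M\setminus M_0).
\]
At points of $\HH_0$ their differentials have rank $n-k$. So $X_H$ is tangent to $\HH_0$ at $\xi$ if and only if $X_Hf_\alpha(\xi)=0$ for all $\alpha$.

Suppose that $U$ meets $\Omega$. Let $z\in U\cap M_0$, and let $\xi=\sum\lambda_i(d\pi_i)_z$ be nonzero. Take a coordinate segment $\sigma:[0,1]\to U$ from a point of $\Omega$ to $z$. The analytic curve $\sum\lambda_i(d\pi_i)_{\sigma(t)}$ has finitely many zeros. Dividing it by a suitable polynomial, we get a nowhere vanishing analytic curve $\xi(t)$ with $\xi(1)=\xi$. For $t$ near $0$ it lies in $\HH_0|_\Omega$, so $X_Hf_\alpha(\xi(t))=0$. By analyticity this also holds at $t=1$. Hence $U\cap M_0\subset\Omega$, by \S\ref{foliations}. It follows that $\overline\Omega$ is open, so $\overline\Omega=M$ and then $\Omega=M_0$.

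An orbit of $\Phi_t$ that starts in $\HH_0$ therefore stays in $\HH_0$ for a short time. The orbit is an analytic curve and $\mathcal Z$ is a closed analytic set, so the whole orbit lies in $\mathcal Z$. This proves (T).

\subsection{The leaves are closed and analytic}
The leaves are analytic by Proposition \ref{plaque}. For $q\in M$, let $\Gamma_q$ be the set of germs at $t=0$ of the analytic curves $\pi\circ\gamma_\zeta$, where $\zeta\in\HH_q$ is a unit covector.

We claim that \emph{$\Gamma_q$ is constant along each leaf}. Indeed, in \S\ref{lipschitz} we lifted an arbitrary smooth vector field $X_0$ on a plaque $\Sigma$ to a locally Lipschitz field $W$ on $S$. Since $S\to\Sigma$ is proper, the integral curves of $W$ exist as long as those of $X_0$. Along them $\pi(e(\zeta,t))$ is constant for each $t\in(0,\varepsilon)$. The claim follows.

Now let $p_j$ be points of one leaf converging in $M$ to $p$. We show that a subsequence lies in a plaque through $p$. This implies that the leaf is closed and embedded.

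By the Sard--Federer theorem \cite[3.4.3]{Federer}, the image under a smooth map of the set where its rank is less than $k$ has zero $k$-dimensional Hausdorff measure. On the other hand, the image under $\pi$ of any nonempty open set has positive $k$-dimensional measure. Using a thin tube at $p_1$, we thus find an arbitrarily small $r>0$ and a unit covector $\zeta_1\in\HH_{p_1}$ such that
\[
c=\pi(\gamma_{\zeta_1}(r))\notin\pi(M\setminus M_0).
\]
Take $r$ so small that all unit speed geodesics starting in the compact set $\{p,p_1,p_2,\dots\}$ are defined on $[0,r]$. By the claim and analyticity, there are unit covectors $\zeta_j\in\HH_{p_j}$ with $\pi\circ\gamma_{\zeta_j}=\pi\circ\gamma_{\zeta_1}$ on $[0,r]$. Passing to a subsequence, $\zeta_j\to\zeta\in\HH_p$.

The points $z_j=\gamma_{\zeta_j}(r)$ converge to $z=\gamma_\zeta(r)$ in $\pi^{-1}(c)\subset M_0$. Take a foliated chart around $z$ in which $\pi$ is an injective immersion of the variable $y$. For large $j$ we have $\Phi_r\zeta_j=(x_j,y_0,0,b_j)$, and the velocity $\dot y=\partial_bH(x_j,y_0,0,b_j)$ does not depend on $j$. By \eqref{finsler} and the strict convexity of $H$, neither does $b_j$. So there is one basic field $\xi$ with $p_j=\eta^{-r}_\xi(z_j)$ and $p=\eta^{-r}_\xi(z)$. By Lemma \ref{psi}(a), $p_j$ lies in a plaque through $p$ for large $j$. This completes the proof of Theorem \ref{analytic}. \qed

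\subsection{Fibers and leaves}

\begin{proof}[Proof of Corollary \ref{fibers}]
Each leaf lies in a component of a fiber, so we need the opposite inclusion.

(i) A continuous vector field tangent to the fibers is annihilated by $\HH_0$, hence by $\HH$. So the components of the fibers are tangent to $\VV$, and each of them lies in a leaf by Lemma \ref{rho}.

(ii) Take a tube $\OO$ of a plaque $\Sigma$ at $p$. At $z\in M_0\cap\OO\setminus\Sigma$ we have $\HH_z=\RR\,d\rho_z$. By density, $d\pi$ vanishes on $\ker d\rho$ throughout $\OO\setminus\Sigma$. So on each of the at most two components of $S$, the curve $t\mapsto\pi(\gamma_\zeta(t))$ does not depend on $\zeta$. It is analytic and nonconstant, so it differs from $\pi(p)$ for small $t>0$. Hence the fiber agrees with $\Sigma$ near $p$, and the leaves are open in the fibers.

(iii) Write $L_p$ for the leaf through $p$. A regular leaf is open and closed in its fiber, so it is the whole fiber. Let $\pi(p)=\pi(q)$, and choose $p_i\in M_0$ with $p_i\to p$. Since $\pi$ is open onto its image, there are $q_i\to q$ with $\pi(q_i)=\pi(p_i)$, and so $q_i\in L_{p_i}$. By Theorem \ref{main}(d),
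\[
d(L_p,q)=\lim d(L_p,q_i)=\lim d(L_p,p_i)=0,
\]
and therefore $q\in L_p$.

For the converse, suppose that $\pi(z_i)\to\pi(p)$. By properness, every subsequence has a further subsequence along which $z_i\to z\in L_p$, and then $d(L_{z_i},p)=d(L_{z_i},z)\to0$. So every neighborhood of $p$ meets the fiber over $\pi(z_i)$ for large $i$. This says that $\pi$ is open onto its image.
\end{proof}

\section{Proof of Theorem \ref{examples}}\label{proofexamples}

\subsection{A fiber that is not a manifold}
Let $\pi(x,y)=(x^3y^2,x^2y^3)$. Its Jacobian is $5x^4y^4$. Off the coordinate axes $\pi$ is injective, because $\pi_1^3/\pi_2^2=x^5$ and $\pi_2^3/\pi_1^2=y^5$. So the nonempty fibers are the points off the axes, which form a Riemannian foliation, and the cross $\{xy=0\}$. This proves (a). Here $\F$ is the partition of the plane into points.

\subsection{A Finsler partition that is not a singular foliation}
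The idea is to make the linear isometry type of the normal norm vary along a singular leaf. For $0<\epsilon\le\frac12$, $s\in S^1=\RR/2\pi\mathbb Z$ and $x=(x_1,x_2)\in\RR^2$, put
\[
\varphi(s,x)=|x|^4+\epsilon\,x_1^4\sin s,\qquad
M=\{(s,x,z)\in S^1\times\RR^2\times\RR:\varphi+z^2=1\}.
\]
Then $M$ is an analytic manifold diffeomorphic to $S^1\times S^2$, on which $|x|\le2$. Our function is the coordinate $z$. Its fibers are tori for $|z|<1$ and circles for $z=\pm1$. On tangent vectors $(\dot s,\dot x,\dot z)$ define
\begin{align*}
G&=(\dot s^2+|\dot x|^2)^2+\epsilon\,\dot x_1^3\,(\dot x_1\sin s+\dot s\,x_1\cos s),\\
F^2&=\sqrt{G+\dot z^4}+\dot s^2+\dot z^2+(x_1\dot x_2-x_2\dot x_1)^2 .
\end{align*}

\emph{$F$ is a Finsler metric.} For $\epsilon=0$, the function $G^{1/4}$ is the Euclidean norm of $(\dot s,\dot x)$. By compactness we can fix $\epsilon>0$ so that $G^{1/4}$ is a Minkowski norm in $(\dot s,\dot x)$ for all $s$ and all $|x|\le2$. Then $(G+\dot z^4)^{1/4}$ is a norm, so the first term of $F^2$ is convex. It is also analytic and positive off the zero section.

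Where $x\ne0$, the other three terms form a positive definite quadratic form on $TM$. Indeed, they vanish only if $\dot s=\dot z=0$ and $\dot x=\lambda x$, and then tangency to $M$ gives $4\lambda\varphi=0$. Where $x=0$, we have $\dot z=0$ on $TM$ and $F^2=\sqrt G+\dot s^2$. In both cases the fiber Hessian of $F^2$ is positive definite. So $F$ is a reversible analytic Finsler metric on $M$.

\emph{The fibers form a Finsler partition.} Where $x\ne0$, consider the vector field $R=(0,zx,-2\varphi)$, which is tangent to $M$. At $(\dot s,\dot x)=(0,x)$, the function $G$ has value $\varphi$, and its fiber derivative is
\[
\epsilon x_1^4\cos s\,ds+4|x|^2\,x\cdot dx+4\epsilon x_1^3\sin s\,dx_1=d\varphi .
\]
On $M$ we have $d\varphi=-2z\,dz$. By homogeneity, $F(R)^2=\sqrt{z^4\varphi+16\varphi^4}+4\varphi^2$, and the fiber derivative of $F^2$ at $R$ is
\[
-\left(\frac{z^4+16\varphi^3}{\sqrt{z^4\varphi+16\varphi^4}}+4\varphi\right)dz .
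\]
Thus the Legendre transform of $R$ is a multiple of $dz$, and
\[
F^*(\pm dz)=\frac{|dz(R)|}{F(R)}=\frac{2\varphi}{F(R)} .
\]
Since $\varphi=1-z^2$, this depends only on $z$. By \eqref{finsler} the tori form a Finsler foliation. By Theorem \ref{analytic}, Corollary \ref{fibers}(ii) and Theorem \ref{main}(d), the fibers form an equidistant Finsler partition.

\emph{Differentiable vector fields.} Near either circle, $(s,x)$ are coordinates on $M$. Let $X=\alpha\,\partial_s+Y\cdot\partial_x$ be a differentiable vector field tangent to the fibers. Then $X\varphi=0$ and $Y(s,0)=0$. Fix $s$, and write $\alpha_0=\alpha(s,0)$ and $Y(s,x)=Ax+o(|x|)$. The terms of order four in $X\varphi=0$ give the polynomial identity
\[
4|x|^2\,(x\cdot Ax)+\epsilon\,x_1^3\,\ell(x)=0,\qquad \ell(x)=\alpha_0x_1\cos s+4(Ax)_1\sin s .
\]
The polynomial $|x|^2$ is irreducible over $\RR$, so it divides no nonzero product of real linear forms. Hence $\ell=0$ and $A$ is skew-symmetric. The coefficient of $x_1$ in $\ell$ is then $\alpha_0\cos s$. So $\alpha(s,0)=0$ whenever $\cos s\ne0$, and by continuity for all $s$. Thus $X$ vanishes on the circle, which proves (b). \qed

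\section{On tubes and focal instants in Finsler geometry}\label{appendix}

We close with the proofs of the two general lemmas used above.

\subsection{Proof of Lemma \ref{tube}}\label{prooftube}
Take coordinates $(x,y)$ around $p$ with $\Sigma=\{y=0\}$, and dual coordinates $(a,b)$. Then $(x,b)$ are coordinates on $\nu^*\Sigma$. By Taylor's formula for geodesics,
\[
\exp(x,b)=(x,0)+(H_a,H_b)(x,0,0,b)+E(x,b),
\]
where $E(x,tb)=t^2E_0(x,b,t)$ for $|b|=1$ and $t\ge0$, with $E_0$ smooth. Hence $dE=O(|b|)$. As $H_a$ and $H_b$ are positively homogeneous of degree one in $b$, for $b\ne0$ we get
\[
d\exp=\begin{pmatrix}I&H_{ab}\\0&H_{bb}\end{pmatrix}+O(|b|).
\]
The blocks $H_{ab}$ and $H_{bb}$ are homogeneous of degree zero, and $H_{bb}$ is positive definite. So near $p$ the continuous map $\exp^{-1}$ has bounded derivative off $\Sigma$. A segment not contained in $\{y=0\}$ meets this set at most once, and therefore $\exp^{-1}$ is Lipschitz near $p$. The first block row of the inverse matrix is
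\[
d\pr=\begin{pmatrix}I&-H_{ab}H_{bb}^{-1}\end{pmatrix}+O(|b|),
\]
which gives the second assertion. \qed

\subsection{Proof of Lemma \ref{focal}}\label{prooffocal}
The kernel of $(d\psi_t)_\zeta$ is the intersection of the Lagrangian subspaces $T_\zeta\Lambda$ and $V(\zeta,t)=(d\Phi_t)_\zeta^{-1}(\ker d\tau)$. Choose a smooth symplectic trivialization of $T(T^*M)|_\Lambda$ near $\zeta_0$ in which $T_\zeta\Lambda=\RR^n\times0$ and $V(\zeta_0,r)$ is transverse to $0\times\RR^n$. For $(\zeta,t)$ near $(\zeta_0,r)$, the space $V(\zeta,t)$ is the graph of a symmetric matrix $A(\zeta,t)$, and $\ker(d\psi_t)_\zeta\cong\ker A(\zeta,t)$.

Fix $\zeta$ and $w\in\RR^n\setminus0$, and put $v(t)=(w,A(\zeta,t)w)$. In canonical coordinates around $\Phi_t\zeta$ we have $d\Phi_t\,v(t)=(0,\beta(t))$, with $\beta(t)\ne0$. Differentiating, and using the linearized Hamilton equations, we see that the base component of $d\Phi_t\,\dot v(t)$ is $-H_{\xi\xi}\beta(t)$. Since $\Phi_t$ is symplectic,
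\[
|w\cdot\partial_tA\,w|=|\omega(v,\dot v)|=H_{\xi\xi}(\beta,\beta)>0 .
\]
So $\partial_tA$ is definite. The ordered eigenvalues of $A$ are therefore continuous in $(\zeta,t)$ and strictly monotone in $t$. Exactly $\mu$ of them vanish at $(\zeta_0,r)$. Choose first $\delta$ and then $\Lambda'$ small. For $\zeta\in\Lambda'$, each of these $\mu$ eigenvalues has exactly one zero $t_j(\zeta)$ in $(r-\delta,r+\delta)$, which depends continuously on $\zeta$, and the other eigenvalues have none. \qed

\end{document}
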